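\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dbar}{\bar\partial}
\begin{document}

\title{Clustered Fractons and an Exact Equation of State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractal statistics is usually postulated, or obtained by projecting anyons
onto the lowest Landau level. We derive the statistics of self-dual anyons
in a magnetic field $B$ from the full Hamiltonian, for every statistical
parameter $0<\nu<2$. In the thermodynamic limit of a harmonic well, the
grand potential is that of an explicit ideal gas, up to an error
$O(e^{-2\beta B})$. For $\nu\le1$ its distribution is the Haldane--Wu
one. In the anti-screening range $1<\nu<2$ it is a clustered distribution
determined by a matrix of order $\lceil 2/(2-\nu)\rceil$. The higher
Landau levels are controlled by a comparison theorem for all eigenvalues,
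valid for any number of particles. We obtain the equation of state at all
densities and its low-density and low-temperature forms. It jumps along a
sequence of Farey neighbours.
\end{abstract}
\maketitle

\section{Introduction}

Da Cruz \cite{Cruz} groups anyons into classes labeled by a parameter
$1<h<2$. The statistics $\nu=2-h$ and $\nu=h$ belong to the same class.
From a postulated statistical weight he assigns to the whole class the
distribution
\begin{equation}\label{cruz}
n=\frac1{{\cal Y}-h},\qquad
\xi=({\cal Y}-1)^{h-1}({\cal Y}-2)^{2-h},
\end{equation}
where $\xi=e^{\beta(E-\mu)}$ for a level of energy $E$. He then studies a
gas with a constant density of states at low density and low temperature.

Here we start from the Hamiltonian of self-dual anyons in a magnetic field
and a weak harmonic well. Its lowest band has a constant density of
states. Most of its spectrum is unknown, and in a large system a finite
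fraction of the particles may be thermally excited out of that band. Our
first step is therefore a lower bound for every eigenvalue, obtained by
counting polynomials in $z$ and $\bar z$.

We then count the states of the lowest band and combine the two results.
This gives a two-sided bound on the exact partition function for every
particle number below an explicit threshold, and an exact equation of
state with an exponentially small remainder. For $\nu=2-h$ the answer is
eq.~(\ref{cruz}). For the other member of the class, $\nu=h$, it is a
different distribution, in which clusters of up to $k\ge2$ particles take
part. This anti-screening equation of state, with all Landau levels kept,
is the main result.

Finally, we show how the clusters change the specific heat, and that the
values of $h$ at which $k$ changes are Farey neighbours. Earlier work is
described in the sections where it is used.

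\section{Anyonic Hamiltonian}

Point anyons need a boundary condition at collisions, and two
scale-invariant choices are common. The hard-core choice makes the wave
function vanish there \cite{Lund}. The self-dual choice couples each
particle to the flux of the others through a Pauli term, so that
holomorphic states stay exact \cite{Self}. In the anti-screening range
this term is attractive. Doroud, Tong and Turner observed that the simplest
holomorphic states then cease to be normalizable beyond a critical
particle number \cite{DTT}. We use the self-dual choice throughout, with a
harmonic well as regulator \cite{CGO,DO}.

Take $\hbar=2m=1$. The one-particle Hamiltonian is
$(-i\nabla-{\bf A})^2+\frac14(\Omega^2-B^2)r^2$, with
${\rm curl}\,{\bf A}=B>0$ and $\Omega>B$. Its levels are
$\Omega+\omega n+\eta l$, $n,l\ge0$, where
\[
\omega=\Omega+B,\qquad \eta=\Omega-B .
\]
The well is removed by letting $\eta\to0$, so that $\omega\to2B$. For an
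exchange phase $e^{i\pi\nu}$, $0<\nu<2$, put
\begin{equation}\label{ck}
c=2-\nu,\qquad k=\lceil 2/c\rceil-1,\qquad\hbox{so that}\quad
\frac2{k+1}\le c<\frac2k .
\end{equation}
Reversing the field exchanges $\nu$ and $2-\nu$, so both orientations are
included.

Let $z_j$ be the complex coordinates in units of $\sqrt{2/\Omega}$, and let
$\Delta=\prod_{i<j}(z_i-z_j)$. Write the wave function as
$\Delta^{-c}e^{-|z|^2/2}f$, with $f$ symmetric. The norm is
\[
\|f\|^2=\int_{\cal C}|f|^2\varrho,\qquad
\varrho=|\Delta|^{-2c}e^{-|z|^2},\qquad
{\cal C}=\{z\in\mathbb C^N:\Delta\ne0\}.
\]
Measured from $N\Omega$, the Hamiltonian is
\begin{equation}\label{ham}
H=2\Omega\,{\cal N}+\eta L,\qquad
\langle f,{\cal N}f\rangle=\|\dbar f\|^2=\sum_j\|\dbar_jf\|^2 .
\end{equation}
Here $L=\ell-c\binom N2$ on the sector where
$f(e^{i\phi}z)=e^{i\ell\phi}f(z)$. The self-dual condition means that the
form domain is maximal: it contains every $f$ whose distributional
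derivatives $\dbar_jf$ on $\cal C$ have finite norm. For $1<\nu<2$ it
admits the pair wave $(z_1-z_2)^{-c}$. For $\nu\le1$ this wave is not
square integrable. We write
\[
Z_N={\rm Tr}\,e^{-\beta H},\qquad \varepsilon=\beta\eta,\qquad
q=e^{-\varepsilon}.
\]

\section{Landau levels and anyonic excitations}

Let $J$ be the ideal of all polynomials in $z$, symmetric or not, that have
finite norm. A holomorphic function of finite norm on $\cal C$ extends to
an entire function, since $\varrho$ is locally bounded below. Its
homogeneous components are orthogonal and lie in $J$. Convergence of the
radial integral shows that a nonzero element of degree $d$ satisfies
\begin{equation}\label{pos}
d+N-c\tbinom N2>0 .
\end{equation}
Let $V_m$ be the span of the functions $\bar z^IF$, with $F\in J$ and $I$ a
multi-index with $|I|\le m$. Let $g(m,d)$ be the dimension of the space of
symmetric elements of $V_m$ that are homogeneous of degree $m$ in $\bar z$
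and $d$ in $z$. We have the following comparison.

\medskip\noindent
{\bf Theorem 1}: {\it In the sector $\ell$, the $i$-th eigenvalue of
$\cal N$ is at least the $i$-th term of the nondecreasing sequence that
contains each integer $m\ge0$ exactly $g(m,\ell+m)$ times.}
\medskip

The first step of this ladder is H\"ormander's estimate, whose role in the
Ginibre gas is discussed in \cite{Chafai}. For the higher steps we adapt
the heat-flow argument of Klartag and Putterman \cite{KP}. Its real
counterparts are Milman's spectral comparison and the recent inequalities
for functions orthogonal to polynomials \cite{Real}. We replace the
conditional expectation by a Bergman projection.

We use H\"ormander's estimate in the following form \cite{Hor}. On a
pseudoconvex domain, let $\varphi$ be smooth with
$(\partial_i\dbar_j\varphi)\ge\tau>0$, and let $P$ be the projection onto
the holomorphic functions in $L^2(e^{-\varphi})$. Then
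$\|(1-P)v\|^2\le\tau^{-1}\|\dbar v\|^2$. It applies on $\cal C$, where
$\log|\Delta|$ is pluriharmonic.

\medskip\noindent
{\it Proof}. We show that a compactly supported $f\neq0$ in the form domain
and in the sector $\ell$ satisfies
\begin{equation}\label{high}
f\perp V_{m-1}\quad\Longrightarrow\quad \|\dbar f\|^2\ge m\|f\|^2 .
\end{equation}
Such functions are a form core, by a radial cutoff. The space $V_{m-1}$ is
invariant under permutations and rotations, so orthogonality to it imposes
only $\sum_{m'<m}g(m',\ell+m')$ conditions on $f$. The theorem then follows
from the min--max principle.

{\it The flow}. For $s>0$, $t=1/s$ and $y\in\mathbb C^N$, define
\[
\kappa_s=(t/\pi)^Ne^{-t|z-\bar y|^2},\qquad
\langle u,v\rangle_s=\iint\bar u\,v\,\varrho\,\kappa_s\,dz\,dy .
\]
For each $y$, let $P$ be the projection onto the holomorphic functions of
$z$ for the weight $\varrho\kappa_s$. H\"ormander's estimate gives
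\begin{equation}\label{hor}
\|(1-P)v\|_s^2\le(1+t)^{-1}\|\dbar v\|_s^2 .
\end{equation}
Put $u=Pf$. If $P_t$ is the holomorphic projection for the weight
$\varrho e^{-t|z|^2}$, then
\begin{equation}\label{series}
u=e^{-ty\cdot z}\sum_I\frac{(ty)^I}{I!}\,p_I,\qquad p_I=P_t(z^If).
\end{equation}
The polynomial $p_I\in J$ is homogeneous of degree $d=\ell+|I|$. By
scaling,
\begin{equation}\label{pI}
p_I=(1+t)^{d+N-c\binom N2}\,P_0\big(z^Ife^{-t|z|^2}\big).
\end{equation}
As $f$ has compact support, $p_I$ and each of its $t$-derivatives have norm
at most $C^{|I|+1}$, locally uniformly in $t\ge0$. By homogeneity this
remains true for any width of the Gaussian in $\varrho$. The sum in
eq.~(\ref{series}) is therefore entire in $y$ and of exponential type. All
integrals below converge absolutely and locally uniformly in $s$, also
with polynomial factors. This justifies the differentiations and
integrations by parts.

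On functions holomorphic in $y$, the operator $D_j=\partial/\partial y_j$
has the adjoint $D_j^\dagger=t(y_j-\bar z_j)$, and
$[D_i,D_j^\dagger]=t\delta_{ij}$. The heat operator
$\partial_s-\sum_j\partial_{y_j}\partial_{\bar y_j}$ annihilates
$\kappa_s$. For such functions, with a dot denoting $\partial_s$, it follows
that
\begin{equation}\label{dot}
\frac d{ds}\langle v,v\rangle_s
=2\,{\rm Re}\,\langle\dot v,v\rangle_s+\|Dv\|_s^2 .
\end{equation}
Now apply the heat operator to the identity
$\int\bar F(f-u)\varrho\kappa_s\,dz=0$. At a given point $(s_0,y_0)$ we may
take $F\in e^{-y_0\cdot z/s_0}J$, which is dense among the holomorphic
functions there. The result is
\begin{equation}\label{flow}
\dot u=-PD^\dagger Du,\qquad D^\dagger D=\sum_jD_j^\dagger D_j .
\end{equation}

{\it Monotonicity}. Let $M=\|u\|_s^2$ and $E=\|Du\|_s^2$. From
eqs.~(\ref{dot}) and (\ref{flow}),
\[
\langle\dot u,u\rangle_s=-E,\qquad \dot M=-E,\qquad
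\dot E=-2\|\dot u\|_s^2+\|D^2u\|_s^2 .
\]
The commutation relation gives
$\|D^\dagger Du\|_s^2=\|D^2u\|_s^2+tE$. Since
$\dbar_j(D^\dagger Du)=-tD_ju$, eq.~(\ref{hor}) gives
\begin{equation}\label{hank}
\|(1-P)D^\dagger Du\|_s^2\le\frac{t^2}{1+t}\,E .
\end{equation}
Subtracting, we find $\|\dot u\|_s^2\ge\|D^2u\|_s^2+E/(1+s)$. The
Cauchy--Schwarz inequality gives $E^2\le M\|\dot u\|_s^2$. Therefore
\[
\dot E\le-\frac{E^2}M-\frac E{1+s},
\]
which says that $(1+s)E/M$ is nonincreasing as long as $M>0$.

By eq.~(\ref{hor}), $\|f-u\|_s^2\le\|\dbar f\|^2/(1+t)$, so
$M\to\|f\|^2$ as $s\to0$. Since $Df=0$, we also have
$E=\langle u-f,(1-P)D^\dagger Du\rangle_s$. With eq.~(\ref{hank}) this
gives $E\le\|\dbar f\|^2$. Hence $-\dot M/M\le Q/(1+s)$, where
$Q=\|\dbar f\|^2/\|f\|^2$. Integration shows that $M$ stays positive and
\begin{equation}\label{lower}
M(s)\ge\|f\|^2(1+s)^{-Q}.
\end{equation}

{\it Decay}. Integrating eq.~(\ref{series}) over $y$, we get
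\[
M=\sum_I\frac{t^{|I|}}{I!}\int|p_I|^2\varrho\,e^{-t|z|^2}.
\]
If $f\perp V_{m-1}$, then $P_0(z^I|z|^{2r}f)=0$ whenever $|I|+r<m$.
Expanding the exponential in eq.~(\ref{pI}) gives $p_I=O(t^{m-|I|})$ for
$|I|<m$. Thus $M=O(t^m)=O(s^{-m})$ as $s\to\infty$. Comparison with
eq.~(\ref{lower}) gives $Q\ge m$, which is eq.~(\ref{high}). \hfill$\Box$

\medskip
The kernel of $\cal N$ is spanned by the symmetric elements of $J$. Let
$Z_N^0$ be their contribution to $Z_N$. Since
$2\Omega m+\eta(d-m)=\omega m+\eta d$, Theorem 1 yields
\begin{equation}\label{sand}
Z_N^0\le Z_N\le{\cal Z}_N
:=\sum_{m,d}g(m,d)\,e^{-\beta\omega m}\,q^{\,d-c\binom N2},
\end{equation}
and $Z_N^0$ is the part of ${\cal Z}_N$ with $m=0$.

\section{Clusters and filling factors}

The count of the lowest band follows from two known results. The first is
the theorem of Musta\c{t}\u{a} and Teitler on multiplier ideals of
hyperplane arrangements \cite{MT}. For our weight it states that $F\in J$
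if and only if, for every set of $p\ge2$ variables, $F$ vanishes to order
at least
\begin{equation}\label{MT}
\big\lfloor c\tbinom p2\big\rfloor-p+2
\end{equation}
on the subspace where these variables coincide.

The second concerns the symmetric polynomials in $N$ variables that vanish
when $k+1$ variables coincide, the Read--Rezayi polynomials \cite{RR}. By
Feigin and Stoyanovsky \cite{FS}, their generating function by degree is
\begin{equation}\label{RN}
R_N=\sum q^{\sum_l l\,n_l},\qquad
n_l\ge0,\quad n_l+n_{l+1}\le k,\quad\sum_{l\ge0}n_l=N .
\end{equation}
The lowest degree occurs once and is
\begin{equation}\label{dN}
d_N=\sum_{i=0}^{N-1}2\lfloor i/k\rfloor
=\frac{N^2}k-N+\frac{r(k-r)}k,
\end{equation}
where $r$ is the remainder of $N$ modulo $k$.

\medskip\noindent
{\bf Lemma}: {\it Every element of $J$ vanishes when $k+1$ variables
coincide, and every symmetric polynomial with this property lies in $J$.
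Hence $Z_N^0=q^{-c\binom N2}R_N$.}

\medskip\noindent
{\it Proof}. For $p=k+1$ the order (\ref{MT}) is positive, because
$c\ge2/(k+1)$. Conversely, let $F$ be symmetric with the stated property.
Expand it in $p$ of its variables about a common value. Each homogeneous
term is a Read--Rezayi polynomial in the $p$ displacements, so $F$
vanishes to order at least $d_p$. We need $d_p+p-1>c\binom p2$. For $p<k$
this follows from $cp<2$. For $p\ge k$,
\[
d_p+p-1\ge\frac{p^2}k-1\ge\frac{p(p-1)}k>c\tbinom p2 .
\qquad\Box
\]

We also need to compare different particle numbers. Shift a configuration
in eq.~(\ref{RN}) by two orbitals and put at most $k$ new particles in the
orbital $l=0$. This map is injective and raises the degree by twice the
old particle number. Repeating it gives
\begin{equation}\label{add}
R_{N-j}\le q^{-2N\lceil j/k\rceil}R_N,\qquad 0\le j\le N .
\end{equation}

\section{Fractal statistics}

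Eq.~(\ref{cruz}) is the exclusion distribution of Haldane, Wu and Isakov
\cite{HW} with parameter $2-h$. Dasni\`eres de Veigy and Ouvry obtained it
for anyons with $0\le\nu\le1$ by projecting onto the lowest Landau level
\cite{DO}. Mashkevich and Ouvry argued, from the two- and three-body
problems, that for hard-core anyons it continues to $1<\nu<2$ with
exclusion parameter $\nu$ \cite{MO}. Neither work bounds the higher levels
in the thermodynamic limit. The existence of that limit for anyons is
studied in \cite{TL}. The description of a generalized statistics by the
largest eigenvalue of a recursion goes back to Schoutens \cite{Sch}.

Let $\lambda(w)$ be the largest eigenvalue of the transfer matrix
\begin{equation}\label{T}
{\sf T}_{ab}=\begin{cases}w^b,&a+b\le k,\\0,&a+b>k,\end{cases}
\qquad 0\le a,b\le k .
\end{equation}
Let $S_L(w)$ be the partition function of $L$ consecutive orbitals with
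fugacity $w$ and the constraint of eq.~(\ref{RN}). Then
$L^{-1}\ln S_L\to\ln\lambda$. By the Perron--Frobenius theorem, $\lambda$
is analytic and strictly increasing. Moreover $\ln\lambda$ is convex in
$\ln w$, and $w^{k/2}\le\lambda\le(k+1)w^{k/2}$ for $w\ge1$. Hence
$w\lambda'/\lambda$ increases from $0$ to $k/2$.

We define the {\it clustered distribution} by
\begin{equation}\label{dist}
n=\frac1{{\cal Y}-c},\qquad
{\cal Y}=\frac{\lambda}{w\lambda'},\qquad
\xi=\frac{\lambda^c}{w}.
\end{equation}
Since $ck<2$, each $\xi>0$ determines a unique $w$. In terms of the
fugacity $\zeta=1/\xi$ and $Y=\lambda(w)$, these equations read
\begin{equation}\label{Y}
Y=\lambda(\zeta Y^c),\qquad n(\zeta)=\zeta\,\partial_\zeta\ln Y .
\end{equation}
As $\zeta\to\infty$, the occupation number rises to
\begin{equation}\label{nstar}
n_*=\frac k{2-ck}.
\end{equation}

For $0<\nu\le1$ we have $k=1$ and $\lambda^2-\lambda=w$. Then
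${\cal Y}=2+1/(\lambda-1)$, and eq.~(\ref{dist}) is exactly
eq.~(\ref{cruz}) with $h=c$. For $1<\nu\le4/3$ we have $k=2$, and
$\lambda$ is the largest root of
\[
\lambda^3-(1+w)\lambda^2-w^2\lambda+w^3=0 .
\]
The next theorem bounds the total effect of the higher Landau levels.

\medskip\noindent
{\bf Theorem 2}: {\it If $\theta=e^{2\varepsilon N/k-\beta\omega}<1$, then}
\begin{equation}\label{main}
0\le\ln\frac{Z_N}{Z_N^0}\le\ln\frac{{\cal Z}_N}{Z_N^0}\le
2\varepsilon N+\frac{\theta}{(1-\theta)(1-q)(1-e^{-\beta\omega})}.
\end{equation}

\noindent
{\it Proof}. A symmetric polynomial $\sum_I\bar z^IF_I(z)$ is determined
by the coefficients with $I_1\ge\dots\ge I_N$. Suppose that exactly $j$
entries of such an $I$ are nonzero. Then $F_I$ is symmetric within each
group of variables having equal entries. If $F_I\in J$, the Lemma shows
that it is a Read--Rezayi polynomial in the last $N-j$ variables. We drop
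all other conditions. The first $j$ variables are then counted as free
bosons with levels $\omega n+\eta l$, $n\ge1$, $l\ge0$. Calling their
partition function $b_j$, we have
\begin{equation}\label{count}
{\cal Z}_N\le q^{-c\binom N2}\sum_{j=0}^NR_{N-j}\,b_j .
\end{equation}
By eq.~(\ref{add}),
\[
\frac{{\cal Z}_N}{Z_N^0}\le q^{-2N}\sum_{j\ge0}q^{-2Nj/k}b_j
=q^{-2N}\prod_{n\ge0,\;l\ge0}
\big(1-\theta e^{-\beta\omega n}q^l\big)^{-1}.
\]
Now take logarithms and use $-\ln(1-x)\le x/(1-\theta)$ for
$0\le x\le\theta$. \hfill$\Box$

\subsection{Fractional quantum Hall effect}

The same count identifies the ground state. A comparison level with
$j\ge1$ has $m\ge j$ and $d\ge d_{N-j}$, while
$d_N-d_{N-j}\le2j\lfloor(N-1)/k\rfloor$. Suppose that
\begin{equation}\label{gap}
\omega-2\eta\lfloor(N-1)/k\rfloor>0 .
\end{equation}
By Theorem 1, every eigenstate outside the kernel of $\cal N$ then lies
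above the energy
\[
E_0=\eta\Big[d_N-c\tbinom N2\Big]=\frac{\eta N^2}{2n_*}+O(\eta N)
\]
by at least the left side of eq.~(\ref{gap}). So the ground state is unique
and is given by the Read--Rezayi polynomial of lowest degree.

To leading order, $E_0$ is the energy of a step distribution of height
$n_*$. The droplet is incompressible: its wave function in the variables
$z_j$ does not change as the well is tightened up to $\eta N\simeq k\omega/2$.
For $\nu=4/3$ and $\nu=5/3$ the heights are $3$ and $15$, whereas
eq.~(\ref{cruz}) would give $3/2$ and $3$.

\section{Thermodynamics for fractal statistics}

The lowest band has density of states $1/\eta$, so the thermodynamic limit
is $\eta\to0$ with $X=\varepsilon N$ fixed. Define
\begin{equation}\label{Phi}
A(w)=\int_0^w\ln\lambda(v)\,\frac{dv}v,\qquad
\Phi(X)=\frac c2X^2+A(w)-X\ln w,\quad\hbox{where }\lambda(w)=e^X .
\end{equation}
Let $\Xi=\sum_N\zeta^NZ_N$, and put
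\[
\Psi(\zeta)=\int_0^\infty\ln Y(\zeta e^{-u})\,du .
\]
Then $\Psi/\varepsilon$ is the logarithm of the grand partition function
of an ideal gas with constant density of states and the distribution
(\ref{dist}). We can now state the main result.

\medskip\noindent
{\bf Theorem 3}: {\it Fix $0<\nu<2$ and let $\eta\to0$ at fixed $\beta$
and $B$.}

{\it (i) If $\varepsilon N\to X$ with $0<X<k\beta B$, every limit point of
$\varepsilon\ln Z_N$ lies between $\Phi(X)$ and $\Phi(X)+\delta(X)$, where}
\[
\delta(X)=\frac{\theta}{(1-\theta)(1-e^{-2\beta B})},\qquad
\theta=e^{2X/k-2\beta B}.
\]

{\it (ii) For every $\zeta>0$ there is a constant $C$ such that, for
$\beta B\ge C$,}
\begin{gather*}
\limsup_{\eta\to0}\big|\varepsilon\ln\Xi-\Psi(\zeta)\big|\le Ce^{-2\beta B},\\
\limsup_{\eta\to0}\Big|\varepsilon\langle N\rangle
-\int_0^\infty n(\zeta e^{-u})\,du\Big|\le Ce^{-\beta B}.
\end{gather*}

\noindent
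{\it Proof}. Let $\Xi_0(w)=\sum_Nw^NR_N$. Dropping the constraints between
blocks of $L$ orbitals gives an upper bound. Leaving an empty orbital
between blocks gives a lower bound. Thus
\[
\sum_{i\ge1}\ln S_L(wq^{i(L+1)})\le\ln\Xi_0(w)\le
\sum_{i\ge0}\ln S_L(wq^{iL}).
\]
These are Riemann sums, and $L^{-1}\ln S_L(v)\le\ln(1+v+\dots+v^k)$.
Letting $\varepsilon\to0$ and then $L\to\infty$, we obtain
$\varepsilon\ln\Xi_0\to A(w)$.

The bound $R_N\le w^{-N}\Xi_0(w)$ gives
$\limsup\varepsilon\ln Z_N^0\le\Phi(X)$. This includes $X=0$, with
$\Phi(0)=0$. For the reverse inequality, choose $w$ with
$\ln\lambda(w)=X'<X$. Since $A$ is differentiable, the exponential
Chebyshev inequality shows that the sum $\Xi_0(w)$ concentrates at
$\varepsilon N=X'$. Hence there are $N'$ with $\varepsilon N'\to X'$ and
$\varepsilon\ln R_{N'}\to A(w)-X'\ln w$. By eq.~(\ref{add}), passing from
$N'$ to $N$ loses at most $2X(X-X')/k$ in the limit. Letting $X'\to X$
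proves $\varepsilon\ln Z_N^0\to\Phi(X)$. Theorem 2 now gives (i), and the
same upper bound for ${\cal Z}_N$.

For (ii), note that $\Phi'(X)=cX-\ln w$. It is strictly decreasing and
tends to $-\infty$, because $ck<2$. The maximum of $\Phi(X)+X\ln\zeta$ is
attained at $X=\ln Y(\zeta)$. The derivative of this maximum with respect
to $\ln\zeta$ is $\ln Y$, and it vanishes as $\zeta\to0$, so it equals
$\Psi(\zeta)$.

Fix $x>\ln Y(\zeta)$ with $\Phi(x)+x\ln\zeta\le-2x$, and take $\beta B$
large enough that $x<k\beta B$ and $\delta(x)\le x$. There are
$O(1/\varepsilon)$ terms with $\varepsilon N\le x$. By the bounds above,
applied along subsequences, $\varepsilon$ times the logarithm of their sum
has its limit points in $[\Psi,\Psi+\delta(x)]$.

It remains to exclude a collapse to higher density. For $\varepsilon N>x$
put $\varepsilon'=x/N$. By eq.~(\ref{pos}), $e^{-\varepsilon N}{\cal Z}_N$
is a decreasing function of $\varepsilon$ at fixed $\beta\omega$. Therefore
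$Z_N\le e^{\varepsilon N}{\cal Z}_N|_{\varepsilon'}$, and
\[
\frac1N\ln(\zeta^NZ_N)\le\varepsilon+
\frac{\Phi(x)+x\ln\zeta+\delta(x)+o(1)}x\le-\frac12
\]
for small $\varepsilon$, uniformly in $N>x/\varepsilon$. These terms are
negligible, and the first estimate follows. Its constant is locally
uniform in $\zeta$. The second follows from the convexity of $\ln\Xi$ in
$\ln\zeta$, using difference quotients of step $e^{-\beta B}$ and
$\int_0^\infty n(\zeta e^{-u})\,du=\ln Y(\zeta)$. \hfill$\Box$

\medskip
The limiting equation of state, at any density, is therefore
\begin{equation}\label{eos}
\beta\mu=\ln w-cX,\qquad \lambda(w)=e^X,\qquad
\Psi=A(w)-\frac c2X^2 .
\end{equation}
For $k=1$ it reduces to the known formula
$\beta\mu=\nu X+\ln(1-e^{-X})$.

At low density, the constraint in eq.~(\ref{RN}) first acts on $k+1$
particles, so $\lambda=(1-w)^{-1}+O(w^{k+1})$. For $1<\nu<2$ we obtain
\begin{equation}\label{dilute}
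\beta\mu=\ln(1-e^{-X})-cX+O(X^k),\qquad
\Psi=X-\Big(\frac14+\frac c2\Big)X^2+O(X^3).
\end{equation}
The dilute gas thus has the negative exclusion parameter $-c$, as in
inclusion statistics \cite{Inc}. The constraint on clusters keeps its
density finite at every fugacity.

For low temperature we use Andrews' form of eq.~(\ref{RN}) \cite{And},
\[
R_N=\sum_{m_1+2m_2+\dots+km_k=N}
\frac{q^{\sum_{a,b}\min(a,b)m_am_b-N}}{(q)_{m_1}\cdots(q)_{m_k}},
\qquad (q)_m=\prod_{i=1}^m(1-q^i).
\]
The terms are positive and their number is polynomial in $N$, so the
largest one determines the limit. With $x_a=\varepsilon m_a$ and
$\sigma(x)=\pi^2/6-{\rm Li}_2(e^{-x})$, we get
\[
\Phi(X)+\frac{X^2}{2n_*}=\max_{\sum ax_a=X}\Big\{\sum_{a\le k}\sigma(x_a)
-\sum_{a,b<k}\Big(\min(a,b)-\frac{ab}k\Big)x_ax_b\Big\}.
\]
The matrix in the last sum is the inverse Cartan matrix of $A_{k-1}$, which
is positive definite. As $X\to\infty$, the variables $x_a$ with $a<k$
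therefore stay bounded, and $\sigma(x_k)\to\pi^2/6$. The remaining function
is strictly concave. In the variables $u_a=1-e^{-x_a}$, with
$u_0=u_k=1$, its critical point satisfies
$u_a^2=(1-u_a)^2u_{a-1}u_{a+1}$. The solution is
\[
u_a=\frac{\sin^2\frac{\pi}{k+2}}{\sin^2\frac{(a+1)\pi}{k+2}} .
\]
The critical value is
$\sum_{a=1}^{k-1}[{\rm Li}_2(u_a)+\frac12\ln u_a\ln(1-u_a)]$, which equals
$\frac{\pi^2}6\cdot\frac{2(k-1)}{k+2}$ by a standard dilogarithm identity
\cite{Kir}. The free energy $F=-\Phi/(\beta\varepsilon)$ is thus
\begin{equation}\label{lowT}
F=\frac{\eta N^2}{2n_*}-\frac{\pi^2}{6\beta^2\eta}
\Big(\frac{3k}{k+2}+o(1)\Big),\qquad X\to\infty .
\end{equation}
By Theorem 3(i), this describes the full Hamiltonian in the thermodynamic
limit when $X$ and $\beta B-X/k$ are both large.

For Haldane--Wu particles with a constant density of states, the specific
heat does not depend on the statistics \cite{SB}. Here its linear term is
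multiplied by $3k/(k+2)$, the central charge of $SU(2)_k$. This gives a
concrete instance of the link with conformal field theory asked for in
\cite{Cruz}.

\section{Farey sequences and cluster thresholds}

The integer $k$ is constant for $h_k<\nu\le h_{k+1}$, where $h_k=2-2/k$.
For $k\ge2$ these thresholds are
\[
1\to\frac43\to\frac32\to\frac85\to\frac53\to\frac{12}7\to\frac74
\to\frac{16}9\to\cdots
\]
We have the following {\bf theorem}:

{\it At every fixed $X>0$, the chemical potential in eq.~(\ref{eos}) is
linear in $\nu$ between consecutive thresholds and drops by a positive
amount as $\nu$ increases through each of them. Consecutive thresholds are
Farey neighbours.}

Indeed, at fixed $X$ the number $w$ depends on $\nu$ only through $k$.
Increasing $k$ adds positive entries to the matrix (\ref{T}). This strictly
increases $\lambda$ and so strictly decreases $w$. For the last assertion,
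the fractions $(2k-2)/k$ and $2k/(k+1)$ have cross difference $2$. The one
with odd denominator is reduced, and the other reduces by a factor $2$. In
lowest terms we therefore have $|p_1q_2-p_2q_1|=1$.

\section{Summary and discussion}

We have compared every eigenvalue of the self-dual anyon Hamiltonian with
a count of polynomials, eq.~(\ref{sand}). This bounds the contribution of
all higher Landau levels, eq.~(\ref{main}), and proves the distribution
(\ref{dist}) and the equation of state (\ref{eos}) with an exponentially
small error.

A magnetic field separates the two members of a class $h$. The member
$\nu=2-h$ obeys the fractal distribution (\ref{cruz}), as the projected
calculation of \cite{DO} predicts. The member $\nu=h$ does not. It differs
in its second virial coefficient, eq.~(\ref{dilute}), and in its specific
heat, eq.~(\ref{lowT}). The counting formulas for clustered polynomials
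are taken from the literature. What we add is the comparison theorem and
its consequence, the thermodynamics of the unprojected gas in the
anti-screening range.

The results have three limits. First, for $1<\nu<2$ they concern the
self-dual boundary condition, and they do not test the proposal of
\cite{MO} for hard-core anyons. Second, the thermodynamic limit is taken
in a harmonic well with $B>0$. We make no claim for a box or for zero
field. Third, the condition $2\eta N<k\omega$ is sufficient but not
optimal: for free fermions the lowest band remains the ground state up to
about twice this value of $\eta N$. Theorem 1 uses permutation symmetry
only in the final count, so its proof also applies to anyons with internal
states. Counting their lowest band is a natural next problem.

\end{document}
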